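\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\newtheorem*{mainthm}{Theorem A}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\let\ge=\geqslant
\let\le=\leqslant
\newcommand\dive{\preccurlyeq}
\newcommand\multe{\mathrel{\widetilde{\succcurlyeq}}}
\newcommand\inv{^{-1}}
\newcommand\Gr[2]{\langle#1\mid#2\rangle}
\newcommand\Mon[2]{\langle#1\mid#2\rangle^{+}}
\newcommand\Pres[2]{(#1\,;#2)}
\newcommand\LO{\mathrm{LO}}
\newcommand\wt{\widetilde}
\newcommand\tta{\mathtt{a}}
\newcommand\ttb{\mathtt{b}}
\newcommand\ttc{\mathtt{c}}

\begin{document}

\title{Triangular presentations, expansions of words, and ordered groups}
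\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dehornoy's theorem on the orderability of groups with a triangular presentation. Instead of subword reversing, we apply the relations in the direction that lengthens words. Equivalent words then have a common expansion, and the required properties of the monoid follow by comparing two prefixes of one word. We also show that the hypothesis on the largest generator cannot be omitted.
\end{abstract}

\maketitle

The left-invariant linear orderings of a group~$G$ correspond to its positive cones, that is, to the subsemigroups~$P$ satisfying $G = P \amalg P\inv \amalg \{1\}$. They form a compact space~$\LO(G)$, in which a basic open set is specified by requiring finitely many elements to be positive~\cite{Sik}. Cones that are finitely generated as semigroups give isolated points. Such cones exist in braid groups~\cite{DuD} and in torus knot groups~\cite{Nav, Ito}, and Dehornoy~\cite{Deh} obtained many more from what he called triangular presentations. We recall the definition in Section~\ref{S:Pres}; the typical instance is the finite or infinite presentation
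\begin{equation*}
\Pres{\tta_1, \tta_2, \dots}{\tta_1 = \tta_2 w_2 \tta_2,\ \tta_2 = \tta_3 w_3 \tta_3,\ \dots},
\tag{$*$}
\end{equation*}
where the $w_i$ are arbitrary positive words.

The purpose of this note is to give a simpler proof of the main theorem of~\cite{Deh}, in its general form \cite[Theorem~6.5]{Deh}. For $g, h$ in a monoid~$M$, write $g \dive h$ for $h \in gM$, and $h \multe g$ for $h \in Mg$.

\begin{mainthm}[Dehornoy]
Assume that $G$ is a group with a triangular presentation~$\Pres SR$, and that the monoid~$\Mon SR$ contains elements~$\Delta, \wt\Delta$ such that
\begin{quote}
{\rm(r)} either $s \dive \Delta \dive s\Delta$ holds for all~$s$ in~$S$, or $s\Delta^n \dive \Delta^{n+1}$ holds for all~$s$ in~$S$ and $n \ge 0$;

\noindent{\rm(l)} either $\wt\Delta s \multe \wt\Delta \multe s$ holds for all~$s$ in~$S$, or $\wt\Delta^{n+1} \multe \wt\Delta^n s$ holds for all~$s$ in~$S$ and $n \ge 0$.
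\end{quote}
Then $S$ generates, as a semigroup, a positive cone of~$G$. The associated ordering is isolated in~$\LO(G)$ when $S$ is finite. This ordering and the word problem of~$G$ are decidable when $\Pres SR$ is finite or recursive.
\end{mainthm}

The difficulty is to show that the monoid is cancellative and that, among two elements with a common multiple, one divides the other. In~\cite{Deh}, this takes Sections~3 and~4: one introduces subword reversing, determines the shape of a terminating reversing, enlarges the presentation, and proves, by transforming arbitrary derivations, that reversing is complete for the enlarged presentation. The later account in \cite[Chapter~XII]{Garside} also relies on reversing.

Here all this is replaced with two lemmas of a few lines each. Every relation equates a letter with a longer word, and we only use it to expand the letter. First, equivalent words have a common expansion. Second, an expansion of a word is never a proper prefix of another expansion of that word. The only external result needed for Theorem~A is Ore's embedding theorem, which \cite{Deh} uses as well. Dehornoy asks in \cite[Sections~3 and~10]{Deh} whether rewrite systems could be of use, and tries the orientation that shortens words. The opposite orientation need not terminate, but it has no critical pair, and termination plays no role.

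The ingredients have precedents. Our use of common expansions is a noncommutative version of the argument by which Ara, Moreno, and Pardo prove the refinement property of graph monoids \cite[Section~4]{AMP}. The second lemma is a variant of the prefix property of the simple grammars of Korenjak and Hopcroft~\cite{KoH}. Cancellativity by itself also follows from the deeper theorem of Adyan on presentations without cycles~\cite{Adj, Rem}, which our proof of Theorem~A does not use. The passage from the monoid to the group follows the scheme of~\cite{Deh}, with some shortcuts.

The text has four sections. Section~\ref{S:Pres} contains the definitions and the statement of the key result, which is proved in Section~\ref{S:Exp}. Theorem~A is deduced in Section~\ref{S:Order}. Section~\ref{S:Limits} is not part of the proof. It concerns the summary of Theorem~A for presentations~$(*)$ given as Theorem~1 in the introduction of~\cite{Deh}, which omits the conditions $\Delta \dive \tta_1\Delta$ and $\Delta\tta_1 \multe \Delta$ although the proof given there needs them. We show that the statement is false without these conditions.

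\section{Tree-like presentations}
\label{S:Pres}

Unless otherwise stated, words are positive: they contain no letter~$s\inv$. Given a presentation~$\Pres SR$, we denote by~$\equiv$ the congruence on words generated by~$R$, by~$\Mon SR$ the quotient monoid, and by~$\Gr SR$ the group. For words, $u \dive v$ means that $ux \equiv v$ holds for some word~$x$, whereas ``$=$'' and ``prefix'' are meant letter by letter.

\begin{defi}
A presentation~$\Pres SR$ is \emph{tree-like} (a term taken from~\cite{FaH}) if $R$ consists of one relation $s = r(s)$ for each~$s$ in some subset of~$S$, where $r(s)$ is a word of length at least two. It is then \emph{left-acyclic} if the partial map that sends~$s$ to the first letter of~$r(s)$ has no periodic point. \emph{Right-acyclic} is defined similarly with last letters, and \emph{acyclic} means both left- and right-acyclic.
\end{defi}

In \cite[Section~2]{Deh}, a presentation is called \emph{right-triangular} if its relations are $N(s) = s\,C(s)$, where the words~$C(s)$ are nonempty and $N$ is an injective partial map of~$S$ whose graph is a union of chains (see Example~\ref{X:Cycle}). Such a presentation is tree-like because $N$ is injective, and left-acyclic because the first letter map is~$N\inv$. A presentation is \emph{triangular} if both it and its mirror image are right-triangular. So every triangular presentation is tree-like and acyclic, and we shall use nothing else.

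\begin{prop}[Key Lemma]
\label{P:Key}
Assume that $M$ is a monoid with a tree-like presentation.

{\rm(i)} If $g$ and~$h$ have a common right-multiple in~$M$, then $g \dive h$ or $h \dive g$ holds.

{\rm(ii)} If the presentation is left-acyclic, then $M$ is left-cancellative.
\end{prop}

For right-triangular presentations, this gives the ``Main Lemma'' \cite[Proposition~2.6]{Deh}.

\section{Expansions}
\label{S:Exp}

Throughout this section, $\Pres SR$ is a tree-like presentation.

\begin{defi}
We write $u \to v$ if $v$ is obtained from~$u$ by replacing one occurrence of a letter~$s$ with~$r(s)$. A word obtained from~$u$ by $n$ such steps, $n \ge 0$, is an \emph{expansion} of~$u$ (in $n$~steps).
\end{defi}

An expansion of~$u$ is equivalent to~$u$. As each step acts on a single letter, expansions \emph{split}: an expansion of $u_1 \cdots u_k$ in $n$~steps has the form $v_1 \cdots v_k$, where $v_j$ is an expansion of~$u_j$ in $n_j$~steps and $n_1 + \dots + n_k = n$.

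\begin{lemm}
\label{L:Common}
Any two equivalent words have a common expansion.
\end{lemm}

\begin{proof}
Assume $u \to v$ and $u \to v'$. If both steps replace the same occurrence of a letter, we have $v = v'$. Otherwise, making both replacements gives a word~$w$ with $v \to w$ and $v' \to w$. So the relation ``$\to$ or $=$'' has the diamond property and, by filling a rectangle with diamonds, we see that any two expansions of one word have a common expansion. Hence having a common expansion is a transitive relation. It is reflexive, symmetric, and includes~$\to$, so it includes~$\equiv$.
\end{proof}

\begin{lemm}
\label{L:Prefix}
Assume that $\Pres SR$ is left-acyclic. If $v$ and~$v'$ are expansions of the same word~$u$, then neither is a proper prefix of the other.
\end{lemm}

\begin{proof}
Take a counter-example in which the total number of steps leading to~$v$ and to~$v'$ is minimal. Split $v = v_1 \cdots v_k$ and $v' = v'_1 \cdots v'_k$ according to the letters of~$u$. For the least~$j$ satisfying $v_j \ne v'_j$, one of~$v_j, v'_j$ is a proper prefix of the other. So we may assume that $u$ is a single letter~$s$.

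If both expansions take at least one step, both start with $s \to r(s)$, and $r(s)$ provides a counter-example with fewer steps. So one of~$v, v'$ is~$s$, and the other is a longer expansion of~$s$ that begins with~$s$. This contradicts left-acyclicity.
\end{proof}

\begin{proof}[Proof of the Key Lemma]
Assume $ux \equiv vy$. By Lemma~\ref{L:Common} and splitting, there are expansions $u', x', v', y'$ of $u, x, v, y$ satisfying
\[
u'x' = v'y'.
\]
One of $u', v'$ is a prefix of the other, so $u \dive v$ or $v \dive u$ holds. This proves~(i). If, in addition, the presentation is left-acyclic and $u = v$ holds, Lemma~\ref{L:Prefix} gives $u' = v'$, whence $x' = y'$ and $x \equiv y$. This proves~(ii).
\end{proof}

\section{From monoids to ordered groups}
\label{S:Order}

We recall Ore's theorem \cite[Theorem~1.23]{ClP}: a cancellative monoid in which any two elements have a common right-multiple embeds in a group.

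\begin{prop}
\label{P:Order}
Assume that $\Pres SR$ is tree-like and acyclic, and that any two elements of~$\Mon SR$ have a common right-multiple and a common left-multiple. Then all conclusions of Theorem~A hold for the group~$\Gr SR$.
\end{prop}

\begin{proof}
Put $M = \Mon SR$ and $G = \Gr SR$. We apply the Key Lemma to~$M$ and to the opposite monoid. By~(ii), $M$ is cancellative, so it embeds in a group. The embedding factors through~$G$, hence we can view~$M$ as a submonoid of~$G$. By~(i), $g\inv h$ and $gh\inv$ lie in $M \cup M\inv$ for all $g, h$ in~$M$. So $M \cup M\inv$ is a subgroup that includes~$S$, and it is all of~$G$. No nonempty word is equivalent to the empty word, so the subsemigroup~$P$ generated by~$S$ is $M \setminus \{1\}$. As it does not contain~$1$, it is disjoint from~$P\inv$. Thus $P$ is a positive cone.

A positive cone that includes~$S$ includes~$P$, hence is equal to~$P$. When $S$ is finite, including~$S$ is an open condition, so the ordering is isolated.

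Finally, when the presentation is finite or recursive, the equalities between signed words that hold in~$G$ can be enumerated. Given a signed word~$w$, wait until an equality $w = u$ or $w = u\inv$ with $u$ a positive word appears, which must happen since $G$ is $M \cup M\inv$. If $u$ is empty, $w$ represents~$1$. Otherwise, $w$ represents an element of~$P$ in the first case, and of~$P\inv$ in the second. This decides both the word problem and the ordering.
\end{proof}

It remains to find common multiples. The following condenses what is needed from \cite[Section~5]{Deh}.

\begin{proof}[Proof of Theorem~A]
Put $M = \Mon SR$. The first alternative in~(r) implies the second. Indeed, $s\Delta \in \Delta M$ for all~$s$ implies $M\Delta \subseteq \Delta M$, whence $M\Delta^n \subseteq \Delta^n M$, and then $\Delta \in sM$ gives
\[
\Delta^{n+1} \in sM\Delta^n \subseteq s\Delta^n M.
\]
Now every product of $n$~generators left-divides~$\Delta^n$, by induction on~$n$, since $g \dive \Delta^n$ implies $sg \dive s\Delta^n \dive \Delta^{n+1}$. So any two elements of~$M$ have a power of~$\Delta$ as a common right-multiple. Symmetrically, (l) provides common left-multiples, and Proposition~\ref{P:Order} applies.
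\end{proof}

In the case of~$(*)$, every generator divides~$\tta_1$ on both sides, so we obtain

\begin{coro}
\label{C:Star}
Assume that the monoid presented by~$(*)$ contains an element~$\Delta$ satisfying $\tta_1 \dive \Delta$, $\Delta \multe \tta_1$, and
\begin{equation}
\label{E:Star}
\Delta \dive \tta_i\Delta \quad\text{and}\quad \Delta\tta_i \multe \Delta
\end{equation}
for every $i \ge 1$. Then all conclusions of Theorem~A hold for the group presented by~$(*)$.
\end{coro}

\begin{exam}
Consider $\Pres{\tta, \ttb}{\tta = \ttb(\tta^p\ttb)^q}$ with $p, q \ge 1$. The words $\ttb\tta^{p+1}$ and $\tta^{p+1}\ttb$ both expand in one step to $\ttb(\tta^p\ttb)^{q+1}$, so $\Delta = \tta^{p+1}$ is central and Corollary~\ref{C:Star} applies. With $x = \tta$ and $y = \tta^p\ttb$, we recover the isolated ordering of $\Gr{x, y}{x^{p+1} = y^{q+1}}$ described in \cite[Section~8]{Deh}.
\end{exam}

\begin{rema}
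The decision procedure above is an exhaustive search. It is enough for Theorem~A, which claims no complexity bound, but the reversing algorithm of~\cite{Deh} remains the tool for actual computations.
\end{rema}

\section{Limits of the statement}
\label{S:Limits}

The proof is complete. We now justify the way we stated the hypotheses, on two points.

First, \cite[Definition~2.4]{Deh} only forbids fixed points of~$N$, whereas the description by chains that follows it, which we adopted, forbids all cycles. The latter is needed.

\begin{exam}
\label{X:Cycle}
The monoid $\Mon{\tta, \ttb}{\tta = \ttb^2, \ttb = \tta^2}$ is commutative, and $\Delta = \wt\Delta = \tta$ satisfies (r) and~(l). But the associated group has order~$3$.
\end{exam}

Second, \cite[Theorem~1]{Deh} is Corollary~\ref{C:Star} with \eqref{E:Star} required for $i \ge 2$ only. It is derived there as a special case of Theorem~A, which involves $i = 1$ too. The difference vanishes when $\Delta$ is central or is a power of~$\tta_1$, but not in general.

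\begin{prop}
\label{P:Counter}
There exists an infinite recursive presentation~$(*)$ whose monoid contains an element~$\Delta$ satisfying $\tta_1 \dive \Delta$, $\Delta \multe \tta_1$, and \eqref{E:Star} for every $i \ge 2$, and whose generators do not generate a positive cone of the associated group.
\end{prop}

We need an obstruction to common multiples. It is a case of \cite[Lemma~7.2]{Deh}, which we reprove using expansions.

\begin{lemm}
\label{L:Square}
If a left-acyclic tree-like presentation contains a relation $s = uusv$, where $u, v$ are words and $u$ is nonempty, then $s$ and~$us$ have no common right-multiple.
\end{lemm}

\begin{proof}
Otherwise, by Lemma~\ref{L:Common}, some words $sx$ and~$usy$ have a common expansion~$w$. Choose $x, y, w$ so that the total number of steps is minimal. By left-acyclicity, no expansion of~$u$ begins with~$s$, so $w$ does not begin with~$s$. Hence the first letter of~$sx$ gets replaced, and $w$ is an expansion of~$uusvx$ in one step less. By Lemma~\ref{L:Prefix}, the initial factors~$u$ of $uusvx$ and~$usy$ expand to the same prefix of~$w$. Deleting this prefix, we obtain a common expansion of $sy$ and $us(vx)$ with fewer steps, a contradiction.
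\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Counter}]
Rename the letters $\tta_1, \tta_2, \dots$ as $\ttc_0, \ttb_1, \ttc_1, \ttb_2, \ttc_2, \dots$, and write $\tta$ for~$\ttc_0$. Let $\wt w$ denote the mirror image of a word~$w$. Put
\[
\Delta = \tta\,\ttb_1^2\,\tta \qquad\text{and}\qquad z_n = \ttc_n\,\tta\,\ttb_{n+1}^2 \quad\text{for $n \ge 1$}.
\]
Starting with $e_0 = \ttb_1^2\tta$, $y_1 = z_1\ttb_1$, and $x_0$ empty, define for $n \ge 1$ the words
\begin{gather*}
u_n = z_n\, y_n\, \wt y_n\, \wt z_n, \qquad
p_n = u_n\, \ttb_n\, e_{n-1}, \qquad
v_n = p_n\, z_{n+1}\, \wt z_{n+1}\, \wt p_n,\\
y_{n+1} = \wt z_{n+1}\, \wt p_n\, x_{n-1},
\end{gather*}
and define $x_n$ and~$e_n$ by $v_n p_n = z_n x_n = \ttc_n e_n$. This makes sense because $v_n$ begins with~$z_n y_n$, and it gives $e_n = \tta\,\ttb_{n+1}^2 x_n$. Our relations are
\[
\ttc_{n-1} = \ttb_n u_n \ttb_n \quad\text{and}\quad \ttb_n = v_n \qquad\text{for $n \ge 1$}.
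\]
As $v_n$ begins and ends with~$\ttc_n$, this is a recursive presentation of the form~$(*)$, and $\tta$ divides~$\Delta$ on both sides.

We have $\ttc_0 e_0 = \Delta$ and $\ttc_{n-1}e_{n-1} \equiv \ttb_n p_n \equiv v_n p_n = \ttc_n e_n$, so all these words are equivalent to~$\Delta$. We deduce $\ttb_n^2 \equiv \ttb_n v_n \equiv \Delta\, z_{n+1} \wt z_{n+1} \wt p_n$, whence
\begin{equation}
\label{E:Counter}
\Delta\ttc_{n+1} \dive \ttb_n^2
\quad\text{and}\quad
\ttb_n^2 x_{n-1} \equiv \Delta z_{n+1} y_{n+1} \dive \Delta v_{n+1} \equiv \Delta\ttb_{n+1}.
\end{equation}
In particular, $\Delta \dive \ttb_n^2 \dive \ttb_n\Delta$ holds. Next, for $n \ge 1$, we have $\ttb_{n+2} \dive \ttc_2$, so \eqref{E:Counter} gives
\[
e_n = \tta\,\ttb_{n+1}^2 x_n \dive \tta\Delta\ttb_{n+2} \dive \tta\Delta\ttc_2 \dive \tta\,\ttb_1^2 \dive \Delta,
\]
whence $\Delta \equiv \ttc_n e_n \dive \ttc_n\Delta$. Thus the first half of~\eqref{E:Star} holds for every $i \ge 2$. So does the second half, because $\Delta$ and both sides of every relation are palindromes.

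On the other hand, $v_1$ begins with $z_1 y_1$, that is, with $z_1 z_1 \ttb_1$. By Lemma~\ref{L:Square}, neither of $\ttb_1$ and~$z_1\ttb_1$ left-divides the other in the monoid. Now Adyan's theorem \cite{Adj, Rem} says that the monoid of a presentation embeds in its group whenever the graph joining the first letters of the two sides of each relation has no cycle, and the same holds for last letters. (The infinite case follows from the finite one, as a derivation uses finitely many relations.) For~$(*)$, both graphs are paths. So, in the group, neither $\ttb_1\inv z_1 \ttb_1$ nor its inverse lies in the submonoid generated by the letters.
\end{proof}

Each relation above calls on later letters, and we do not know the answer to

\begin{ques}
Does there exist a finite presentation with the properties of Proposition~\ref{P:Counter}?
\end{ques}

\end{document}
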